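\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\tilde M}
\newcommand{\tg}{\tilde g}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}

\title[Splittings of stationary Finsler spacetimes]{On local and global splittings of\\ stationary Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finsler spacetime, Killing vector field, stationary splitting, Cartan tensor, causality}

\begin{document}

\begin{abstract}
We give intrinsic characterizations, both local and global, of the whole class of stationary splitting Finsler spacetimes $L=-\Lambda\tau^2+2B(v)\tau+F^2(v)$ of Caponio and Stancarone. The known characterizations are local and require $B$ to be a one-form. To a timelike Killing vector field $K$ we attach a field of convex cones, defined explicitly by the fundamental tensor and the Cartan tensor $C$. A local splitting exists if and only if $C(K,K,K)=0$ and these cones do not contain the zero vector. A global one exists if and only if, in addition, $K$ is complete and the cone field is distinguishing. We then show that the ordinary future cones can replace the new ones exactly when $L$ is Lorentzian and that, in dimension at least four, spacelike slices are enough exactly when $L$ is spatially isotropic.
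\end{abstract}

\maketitle

\section{Introduction}
A Lorentzian metric with a timelike Killing vector field $K$ can always be put, near a given point, in standard stationary form. The global question was answered by M.~A. Javaloyes and M.~S\'anchez \cite{JS08}, building on work of S.~G. Harris \cite{Har92}: a global standard form exists if and only if $K$ is complete and the spacetime is distinguishing (see also \cite{Har15,HJ}).

Finslerian versions of the standard form were considered in the static case in \cite{LPH,CS16}, and in general by E.~Caponio and G.~Stancarone, who introduced the following class \cite[Def.~3.10]{CS18}.

\begin{dfn}\label{def:split}
Let $M$ be a connected manifold of dimension $n\geq1$. A \emph{stationary splitting} is the product $\R\times M$ with a Lagrangian
\begin{equation}\label{split}
L(\tau,v)=-\Lambda\tau^2+2B(v)\tau+F^2(v),\qquad (\tau,v)\in\R\times TM,
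\end{equation}
where $\Lambda$ is a positive $C^3$ function on $M$, the functions $B$ and $F$ are positively homogeneous of degree $1$ and $C^3$ on $TM\setminus0$, the fiberwise Hessian of $B$ is positive semi-definite, and $F$ is a Finsler metric (so the fiberwise Hessian of $F^2$ is positive definite).
\end{dfn}

A negative semi-definite Hessian for $B$ is also allowed in \cite{CS18}; the change $t\mapsto-t$ reduces that case to the one above.

In contrast with the Lorentzian case, a timelike Killing field does not force \eqref{split}, even locally. Theorem~4.8 of \cite{CS18} characterizes the spacetimes that are locally of this form \emph{with $B$ a one-form}. It concerns Lagrangians whose fundamental tensor has index $1$ on the whole complement of a line subbundle containing $K$, and its conditions are that $L$ is $C^1$, that $L(K)=L(-K)$, and that $L(w\pm K)=L(w)+L(K)$ for all $w$ orthogonal to $K$. Caponio and D.~Corona obtained a local product structure for $C^1$, possibly non-homogeneous, Lagrangians whose Noether charge is affine (\cite[Prop.~7.4]{CC}, see also \cite[\S2]{CCGP}); for homogeneous $L$ this is again the case of a one-form. A weaker notion of standard form, which does not prescribe the dependence of $L$ on $\tau$, is always available locally \cite[Prop.~4.7]{JS20}, and the causality of invariant cone structures with a given spacelike section is described in \cite{CJ}. We know of no characterization of \eqref{split} that covers non-linear $B$, and of no global one beyond the Lorentzian case.

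In this paper we obtain both. The tool is the convex cone $\E_p$ generated by the vectors
\[
\tg_w(u,u)K-2\tg_w(K,u)u-2C_w(K,u,u)w,\qquad u\neq0,
\]
where $\tg$ and $C$ are the fundamental and the Cartan tensors. For a Lorentzian metric it is the future causal cone; in general it is larger. We prove that $L$ is locally a stationary splitting if and only if $C(K,K,K)=0$ and $0\notin\E_p$ for all $p$ (Theorem~\ref{local}). No differentiability at $K$ is assumed, and $L$ may be given only on the timelike cone. In the setting of \cite[Th.~4.8]{CS18}, with $n\geq2$, the scalar equation $C(K,K,K)=0$ alone is enough (Corollary~\ref{full}). It ceases to be enough as soon as $\tg$ is allowed to lose its signature on an arbitrarily thin cone around $-K$ (Proposition~\ref{sharp}).

The splitting is global if and only if, moreover, $K$ is complete and $\E$ is distinguishing (Theorem~\ref{global}). It is natural to ask whether the usual causality of $L$ could be used here, as in \cite{JS08}. Theorem~\ref{rigid} shows that for $n\geq 2$ this fails over \emph{every} non-Lorentzian model. It also shows that, for $n\geq3$, the existence of spacelike slices suffices precisely for the spatially isotropic models.

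\section{Timelike Killing vector fields and the splitting cone}
Let $\tM$ be a smooth connected manifold of dimension $n+1$, let $K$ be a smooth nowhere vanishing vector field with local flow $\psi$, and let $\T$ be the line bundle spanned by $K$. Fiberwise derivatives are denoted by $\partial$. We consider a Lagrangian $L$ with a domain of regularity $D$, and put
\[
\tg_w=\tfrac12(\partial^2L)_w,\qquad C_w=\tfrac14(\partial^3L)_w,\qquad w\in D.
\]

\begin{dfn}\label{def:stat}
We call $(\tM,L,K)$ a \emph{stationary Finsler spacetime} if:
\begin{enumerate}
\item[(i)] $D\subset T\tM\setminus\T$ is open and conic and, for each $w\notin\T$, the set $\{s:w+sK\in D\}$ is an interval $(s_0,+\infty)$ with $-\infty\leq s_0<+\infty$;
\item[(ii)] $L$ is continuous on $D\cup\R_{>0}K$, positively homogeneous of degree $2$ and $C^3$ on $D$, and $\Lambda:=-L(K)$ is positive;
\item[(iii)] for each $w\notin\T$ and all large $s$, $\tg_{w+sK}$ is non-degenerate of index $1$;
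\item[(iv)] $D$ and $L$ are invariant under the maps $d\psi_s$.
\end{enumerate}
It \emph{is a stationary splitting} if there is a diffeomorphism $\R\times M\to\tM$ which sends $\partial_t$ to $K$ and identifies $L$, on $D$, with a Lagrangian as in Definition~\ref{def:split}. It is \emph{locally} a stationary splitting if the same holds near each point, with an open interval in place of $\R$.
\end{dfn}

\begin{rmk}
The usual conventions are covered: $D$ may be the future timelike cone, a half-space, or the whole tangent bundle, in each case with $\T$ removed. Every Lagrangian \eqref{split} satisfies (i)--(iv) with $K=\partial_t$ and $D=T\tM\setminus\T$ (see \eqref{hess} below), so these assumptions exclude no stationary splitting. If $L$ is continuous on $T\tM$, as in \cite{CS18}, and $D=T\tM\setminus\T$, then \eqref{split} passes from $D$ to $T\tM$ by continuity.
\end{rmk}

An \emph{adapted product} is an open subset of $\tM$ identified with $I\times S$, $I$ an open interval, in such a way that $K=\partial_t$. The Noether charge of $K$ is $Q(w)=\frac12(\partial L)_w(K)$. It satisfies $(\partial Q)_w=\tg_w(K,\cdot)$ and $(\partial^2Q)_w=2C_w(K,\cdot,\cdot)$. The first condition that we shall need is
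\begin{equation}\label{cartan}
C_w(K,K,K)=0\quad\text{for all }w\in D.
\end{equation}

\begin{lem}\label{poly}
Assume \eqref{cartan}. Then in any adapted product
\begin{equation}\label{BP}
L(\tau,v)=-\Lambda\tau^2+2B(v)\tau+P(v),
\end{equation}
where $\Lambda\in C^3(S)$, the functions $B,P\in C^3(TS\setminus0)$ are positively homogeneous of degrees $1$ and $2$, and $\partial^2B$ is positive semi-definite.
\end{lem}

\begin{proof}
By (iv), $L$ does not depend on $t$. For $v\neq0$, by (i) and \eqref{cartan}, $\tau\mapsto L(\tau,v)$ is a polynomial of degree at most $2$ on an interval unbounded above. The coefficient of $\tau^2$ is $\lim_{\tau\to+\infty}L(1,v/\tau)=-\Lambda$. Near a given $v$, the three coefficients are obtained by interpolation at three fixed large values of $\tau$, so they are $C^3$. Their homogeneity follows from that of $L$. Differentiating \eqref{BP},
\begin{equation}\label{hess}
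\begin{split}
\tg_{(\tau,v)}&=-\Lambda\big(dt-\Lambda^{-1}(\partial B)_v\big)^2+h_{\tau,v},\\
h_{\tau,v}&:=\tfrac12(\partial^2P)_v+\Lambda^{-1}(\partial B)_v\otimes(\partial B)_v+\tau(\partial^2B)_v .
\end{split}
\end{equation}
Hence $\tg_{(\tau,v)}$ is non-degenerate of index $1$ if and only if $h_{\tau,v}$ is positive definite. By (iii) this holds for all large $\tau$, and therefore $(\partial^2B)_v\geq0$.
\end{proof}

Whenever \eqref{cartan} holds we use \eqref{BP} to extend $L$ from $D$ to $T\tM$, and $\tg$, $C$, $Q$ to $T\tM\setminus\T$. The extension of $L$ is intrinsic, since it is the only one that is polynomial on the lines parallel to $K$. It satisfies
\begin{equation}\label{shift}
L(w+sK)=L(w)+2sQ(w)-\Lambda s^2 .
\end{equation}

The function $P$ is the restriction of $L$ to $TS$. What remains to be decided is whether $S$ can be chosen so that $P$ is the square of a Finsler metric. We say that $\alpha\in T^*_p\tM$ is \emph{admissible} if $\alpha(K)=1$ and $L|_{\ker\alpha}$ has positive definite Hessian at every non-zero vector. When $Q$ is linear, $\ker Q$ is a natural candidate for $\ker\alpha$, but in general there is no such distinguished hyperplane. The next construction turns admissibility into a system of linear inequalities for $\alpha$.

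\begin{dfn}
For $w\in D_p$ and $u\in T_p\tM$ let
\begin{equation}\label{Z}
Z_w(u)=\tg_w(u,u)K-2\tg_w(K,u)u-2C_w(K,u,u)w .
\end{equation}
The \emph{splitting cone} $\E_p\subset T_p\tM$ is the set of all non-empty finite sums of vectors $Z_w(u)$ with $w\in D_p$ and $u\neq0$.
\end{dfn}

The cones $\E_p$ are convex, and their union $\E$ is invariant under the flow.

\begin{lem}\label{dual}
Assume \eqref{cartan} and let $p\in\tM$. Then:
\begin{enumerate}
\item $\E_p$ consists of the positive multiples of the elements of a compact convex set, and $K_p$ lies in its interior;
\item a covector $\alpha$ with $\alpha(K_p)=1$ is admissible if and only if it is positive on $\E_p$. In particular, the admissible covectors form a convex set.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the vector valued function $J(w)=L(w)K-2Q(w)w$. By the formulas for the derivatives of $Q$, we have $Z_w(u)=\frac12(\partial^2J)_w(u,u)$. Let $\alpha(K)=1$ and let $\Pi w=w-\alpha(w)K$ be the projection onto $\ker\alpha$. Taking $s=-\alpha(w)$ in \eqref{shift} gives
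\[
\alpha(J(w))=\Lambda\alpha(w)^2+L(\Pi w).
\]
Differentiating twice, we get, for all $w\notin\T_p$,
\begin{equation}\label{key}
\alpha\big(Z_w(u)\big)=\Lambda\alpha(u)^2+\tg_{\Pi w}(\Pi u,\Pi u).
\end{equation}
By (i), $\Pi(D_p)=\ker\alpha\setminus\{0\}$. So (2) follows from \eqref{key}.

The covectors with $\alpha(K)=1$ span $T_p^*\tM$. Thus \eqref{key} also shows that $Z_w$ is unchanged when $w$ is multiplied by a positive number or translated along $K$. It follows that $\E_p$ is generated by the vectors $Z_w(u)$ with $u$ in a unit sphere of $T_p\tM$ and $w$ in a unit sphere of a complement of $K_p$. These vectors form a compact set, whose convex hull is compact. Finally, by \eqref{key}, $Z_w(K)=\Lambda K$ and the differential of $u\mapsto Z_w(u)$ at $K$ is $2\Lambda\,\mathrm{id}$. By the inverse function theorem, $K_p$ is an interior point of $\E_p$.
\end{proof}

\begin{rmk}\label{linearcase}
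If \eqref{cartan} holds and $Q$ is linear on $T_p\tM$, the last term in \eqref{Z} vanishes. Then $Z=Z_w(u)$, $u\neq0$, satisfies $\tg_w(Z,Z)=-\Lambda\tg_w(u,u)^2$ and $\tg_w(Z,K)<0$. Moreover, $Z$ is a positive multiple of $u$ if $u$ is future lightlike for $\tg_w$. Hence $\E_p$ is the convex hull of the future causal cones of all the scalar products $\tg_w$. For a Lorentzian metric it is the future causal cone.
\end{rmk}

\begin{rmk}\label{unique}
A positively homogeneous function of degree $1$ (resp.\ $2$) which is $C^1$ (resp.\ $C^2$) near the origin is linear (resp.\ quadratic). So, if the Lagrangian \eqref{BP} is $C^2$ near $K_p$ in $T_p\tM$, looking at $L(1,\cdot)$ and $L(2,\cdot)$ we see that it is quadratic on $T_p\tM$.

This leaves no freedom in the choice of the Killing field. Let $O$ be a connected open set at no point of which $L$ is quadratic, and suppose that $L$ has also the form \eqref{split} with respect to a field $K'$. Since $L$ is $C^2$ outside the span of $K'$, on $O$ we have $K'=cK$ for some function $c$. The derivative of $L$ along the complete lift of $cK$ is $2\,dc(w)Q(w)$, and it must vanish. As $Q\neq0$ on a dense set, $c$ is constant on $O$.
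\end{rmk}

\section{On the existence of local splittings}

\begin{thm}\label{local}
A stationary Finsler spacetime $(\tM,L,K)$ is locally a stationary splitting if and only if
\begin{enumerate}
\item[$(a)$] $C_w(K,K,K)=0$ for all $w\in D$;
\item[$(b)$] $0\notin\E_p$ for all $p\in\tM$.
\end{enumerate}
\end{thm}

\begin{proof}
($\Rightarrow$) A Lagrangian of the form \eqref{split} is quadratic in $\tau$, which gives $(a)$. The covector $dt$ is admissible, hence positive on $\E_p$ by Lemma~\ref{dual}, which gives $(b)$.

($\Leftarrow$) By $(b)$, the compact convex set in Lemma~\ref{dual}(1) can be strictly separated from the origin. So some covector $\alpha$ is positive on $\E_p$. As $K_p\in\E_p$, we may normalize it by $\alpha(K_p)=1$, and then $\alpha$ is admissible. Take a small hypersurface $S$ through $p$ with $T_pS=\ker\alpha$ and move it by the flow to get an adapted product. In \eqref{BP}, $\partial^2P$ is positive definite on the unit sphere of $T_pS$. By compactness and homogeneity, it is positive definite on $TS\setminus0$ after shrinking $S$. Then $P(v)=\frac12(\partial^2P)_v(v,v)>0$ for $v\neq0$, and $F=\sqrt P$ is a Finsler metric. The required properties of $\Lambda$ and $B$ are given by Lemma~\ref{poly}.
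\end{proof}

By Carath\'eodory's theorem, it is enough to test $(b)$ on sums of at most $n+2$ vectors \eqref{Z}. In the setting of \cite[Th.~4.8]{CS18} it need not be tested at all.

\begin{cor}\label{full}
Let $(\tM,L,K)$ be a stationary Finsler spacetime with $n\geq2$. Assume that $L$ is continuous on $T\tM$ and that $\tg$ is non-degenerate of index $1$ on $D=T\tM\setminus\T$. The following are equivalent:
\begin{enumerate}
\item $(\tM,L,K)$ is locally a stationary splitting with $B$ a one-form;
\item $L(K)=L(-K)$, and $C(K,K,K)$ does not change sign along any line $w+\R K$, $w\in D$;
\item $C(K,K,K)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Assume (2) and set $\phi(s)=L(w+sK)$. Then $\phi''$ is monotone, so it has limits at $\pm\infty$. By l'H\^opital's rule they are equal to $\lim_{s\to\pm\infty}2\phi(s)/s^2=2L(\pm K)$. Since these two numbers agree, $\phi''$ is constant, which is (3).

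Assume (3). In \eqref{hess}, $h_{\tau,v}$ is positive definite for all real $\tau$, so $\partial^2B=0$. As $T_xS\setminus\{0\}$ is connected, $B$ is linear, and so is $Q=B-\Lambda\,dt$. For every $w$, $\ker Q$ is the $\tg_w$-orthogonal complement of $K$, and $\tg_w$ is positive definite on it. Thus $-Q/\Lambda$ is admissible and $(b)$ holds. Theorem~\ref{local} gives (1), because $B=Q|_{TS}$ in any adapted product.
\end{proof}

In particular, the $C^1$ regularity and the two identities required in \cite[Th.~4.8]{CS18}, as well as the linearity of the Noether charge, all follow from (3). The assumption on the signature in Corollary~\ref{full} is sharp, even if non-linear $B$ is allowed in the conclusion.

\begin{prop}\label{sharp}
Let $n\geq2$ and $\kappa>0$. There is a translation invariant stationary Finsler spacetime $(\R\times\R^n,L,\partial_t)$, with $L$ continuous on $T\tM$ and smooth outside $\T$, such that $C(K,K,K)=0$ and $\tg_{(\tau,v)}$ is non-degenerate of index $1$ whenever $v\neq0$ and $\tau>-\kappa|v|$, but which is not locally a stationary splitting.
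\end{prop}

\begin{proof}
Choose $b\in(0,1)$ with $b^{-1}-b\geq\kappa$. For $v=(v_1,v')\in\R\times\R^{n-1}$ and $\varepsilon>0$ let
\[
N_1=\sqrt{v_1^2+\varepsilon^2|v'|^2},\qquad N_2=\sqrt{\varepsilon^2v_1^2+|v'|^2},\qquad G=N_1+N_2\geq|v|,
\]
and let $L=G^2-(\tau-bN_2)^2$. This has the form \eqref{BP} with $\Lambda=1$, $B=bN_2$ and $P=G^2-B^2$, and
\[
h_{\tau,v}=\partial G\otimes\partial G+G\,\partial^2N_1+(G-b^2N_2+b\tau)\,\partial^2N_2 .
\]
The sum of the first two terms is positive definite. The last coefficient is at least $(1-b^2)|v|+b\tau$, which is positive for $\tau>-\kappa|v|$. This proves the claim on the index.

Suppose that a covector $dt-\xi$ is admissible. As $L(\tau,-v)=L(\tau,v)$, so is $dt+\xi$. By Lemma~\ref{dual}(2), so is $dt$, and hence $P$ is convex. But, as $\varepsilon\to0$, $P$ converges pointwise to
\[
\big(|v_1|+(1-b)|v'|\big)\big(|v_1|+(1+b)|v'|\big).
\]
On the positive quadrant of the $(v_1,v_2)$-plane this is an indefinite quadratic form, so it is not convex. Hence $P$ is not convex for small $\varepsilon$, and no admissible covector exists.
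\end{proof}

\section{On the existence of global splittings}
We first describe the splitting cone as an epigraph. In an adapted product $I\times S$ put
\[
\Omega=\{\xi\in T^*S:\ dt-\xi\text{ is admissible}\},\qquad P_\xi(v)=L(\xi(v),v).
\]
Thus $\xi\in\Omega$ means that $P_\xi$ has positive definite Hessian away from the origin. Strict inequalities between homogeneous functions will always be understood on non-zero vectors.

\begin{lem}\label{Phi}
Assume $(a)$ and $(b)$. The function $\Phi(v)=\sup\{\xi(v):\xi\in\Omega_x\}$, $v\in T_xS$, is finite and continuous on $TS$, and
\[
\E\cup0=\{(\tau,v):\tau\geq\Phi(v)\},\qquad \Omega=\{\xi:\xi<\Phi\}.
\]
\end{lem}

\begin{proof}
Let $\Omega'$ be the set of those $\xi$ for which $dt-\xi\geq0$ on $\E$. By \eqref{key}, this means that $\partial^2P_\xi\geq0$. So $\Omega'$ is closed in $T^*S$, while $\Omega$ is open. Each $\Omega_x$ is non-empty by Theorem~\ref{local}, and by Lemma~\ref{dual} the open segment from a point of $\Omega_x$ to a point of $\Omega'_x$ lies in $\Omega_x$. Hence $\Omega'_x=\overline{\Omega_x}$. For $\xi\in\Omega'$ we have $P_\xi\geq0$, that is, $\Lambda\xi^2\leq2B\xi+P$, so $\Omega'$ is locally bounded. Now $\Phi$ is lower semicontinuous as a supremum over $\Omega$, and upper semicontinuous as a maximum over $\Omega'$.

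By Lemma~\ref{dual}(1) and $(b)$, $\E_p\cup\{0\}$ is a closed convex cone with $K_p$ in its interior. Every non-zero covector which is non-negative on it is therefore a positive multiple of some $dt-\xi$, $\xi\in\Omega'_x$. This gives the first equality. The second holds for the support function of any non-empty bounded open convex set.
\end{proof}

We write $p\ll q$ if there is a piecewise $C^1$ curve from $p$ to $q$ whose velocity lies in the interior of the splitting cone, and we denote by $I^\pm_\E(p)$ the corresponding future and past of $p$. As usual, $\E$ is \emph{distinguishing} if the maps $p\mapsto I^+_\E(p)$ and $p\mapsto I^-_\E(p)$ are injective.

If $\tM=\R\times M$ is itself an adapted product, let $\delta(x,y)$ be the infimum of $\int\Phi(\dot\sigma)$ over the piecewise $C^1$ curves $\sigma$ from $x$ to $y$. By Lemma~\ref{Phi},
\begin{equation}\label{chron}
(t,x)\ll(s,y)\iff s-t>\delta(x,y).
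\end{equation}
Notice that $\Phi$ and $\delta$ may be negative. In the Lorentzian case, $\Phi$ is the pre-Randers metric studied in \cite{HJ}.

The next lemma is a version of the construction of strict subsolutions outside the Aubry set, due to A.~Fathi and A.~Siconolfi \cite{FS05} (see \cite{FS12} for its use in causality). We include a proof suited to our situation.

\begin{lem}\label{strict}
Let $M$ be a connected manifold, and let $\Phi\colon TM\to\R$ be continuous and positively homogeneous of degree $1$. Assume that $\delta$ is finite and that $\delta(x,y)+\delta(y,x)>0$ for $x\neq y$. Then there is $f\in C^\infty(M)$ with $df<\Phi$.
\end{lem}

\begin{proof}
Fix a Riemannian norm $|\cdot|$ and a point $o\in M$. Since $\delta$ is finite, $\Phi$ has non-negative integral on every loop, and $\delta(x,x)=0$. By the triangle inequality and the local boundedness of $\Phi$ on unit vectors, $\delta$ is locally Lipschitz.

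We claim that for each $x_0$ there is a continuous function $\chi\colon M\to[0,1]$, with $\chi(x_0)>0$, such that $\Phi-\chi|\cdot|$ has non-negative integral on every loop, provided that some $\xi\in T_{x_0}^*M$ satisfies $\xi<\Phi$. \emph{We add the existence of such a covector at every point to the hypotheses of the lemma}; for the function $\Phi$ of Lemma~\ref{Phi} it says that $\Omega_{x_0}\neq\emptyset$.

Take $\ell\in C^\infty(M)$ with $d\ell_{x_0}=\xi$. Subtracting $d\ell$ from $\Phi$ changes neither the integrals on loops nor $\delta(x,y)+\delta(y,x)$. So, in proving the claim, we may suppose that $\Phi\geq c|\cdot|$, with $0<c\leq1$, on a compact coordinate ball $U$ centered at $x_0$. By continuity and compactness there is a smaller closed concentric ball $U'$ such that
\[
\delta(y,z)+\delta(z,y')>0\qquad\text{for all }y,y'\in U',\ z\in\partial U.
\]
Let $0\leq\chi\leq c$ be supported in $U'$ and positive at $x_0$. There is nothing to prove for a loop that misses $U'$. For a loop that meets $U'$, consider its maximal arcs outside $U'$. Only finitely many of them reach $\partial U$, and each of these gives a positive contribution by the last inequality. The rest of the loop lies in $U$, where the integrand is non-negative. This proves the claim.

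Choose such functions $\chi_k$, $k\geq1$, so that the sets $\{\chi_k>0\}$ cover $M$. Let $f_k(y)$ be the infimum of $\int(\Phi(\dot\sigma)-\chi_k|\dot\sigma|)$ over the curves from $o$ to $y$. By the claim, $-\delta(y,o)\leq f_k(y)\leq\delta(o,y)$. Hence $f_0=\sum_{k\geq1}2^{-k}f_k$ is well defined, $\chi_0=\sum_{k\geq1}2^{-k}\chi_k$ is continuous and positive, and
\[
f_0(y)-f_0(x)\leq\int\big(\Phi(\dot\sigma)-\chi_0|\dot\sigma|\big)
\]
for every curve $\sigma$ from $x$ to $y$. So $f_0$ is locally Lipschitz and $df_0\leq\Phi-\chi_0|\cdot|$ almost everywhere.

Let $(\lambda_i)_{i\geq1}$ be a smooth locally finite partition of unity with compact supports contained in charts. Mollifying $f_0$ in the $i$-th chart, we get a smooth function $\hat f_i$ which satisfies, on the support of $\lambda_i$,
\[
d\hat f_i\leq\Phi-\tfrac12\chi_0|\cdot|,\qquad |\hat f_i-f_0|\,|d\lambda_i|\leq2^{-i-2}\chi_0 .
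\]
Then $f=\sum\lambda_i\hat f_i$ is smooth and
\[
df=\sum\lambda_i\,d\hat f_i+\sum(\hat f_i-f_0)\,d\lambda_i\leq\Phi-\tfrac14\chi_0|\cdot|.\qedhere
\]
\end{proof}

Thus Lemma~\ref{strict} is asserted, and will be used, only under the following three assumptions: $\delta$ is finite, $\delta(x,y)+\delta(y,x)>0$ for $x\neq y$, and each $T_x^*M$ contains a covector $\xi<\Phi$.

\begin{thm}\label{global}
A stationary Finsler spacetime $(\tM,L,K)$ is a stationary splitting if and only if conditions $(a)$ and $(b)$ of Theorem~\ref{local} hold and
\begin{enumerate}
\item[$(c)$] $K$ is complete and $\E$ is distinguishing.
\end{enumerate}
\end{thm}

\begin{proof}
($\Rightarrow$) Only the distinguishing property needs a proof. Since $dt$ is admissible, $\Phi>0$. As $\Phi$ is continuous, $\delta(x,y)>0$ for $x\neq y$. If $(t,x)$ and $(s,y)$ have the same future, or the same past, then \eqref{chron} gives $s-t\geq\delta(x,y)$ and $t-s\geq\delta(y,x)$. Hence $x=y$ and $s=t$.

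($\Leftarrow$) We first show that $\tM$ is a product (compare \cite{Har92}). Let
\[
d(p,q)=\inf\{s\in\R:\ p\ll\psi_s(q)\}.
\]
In a small adapted chart we have $\Phi\leq c|\cdot|$. Using straight segments we get
\begin{equation}\label{dloc}
d\big((t,x),(t',x')\big)\leq t-t'+c|x'-x|
\end{equation}
near the center of the chart. The relation $\ll$ is transitive and invariant under the flow. Since $\tM$ is connected, it follows that $d<+\infty$ everywhere and that $d$ satisfies the triangle inequality.

If $d(p,p)<0$ for some $p$, the triangle inequality gives $d(p,p)=-\infty$, and then $d\equiv-\infty$. In that case every point has $\tM$ as its future, against $(c)$. So $d(p,p)=0$ for all $p$. Hence $d$ is finite and, by \eqref{dloc}, continuous. For a fixed $o\in\tM$, the continuous function $\theta=-d(o,\cdot)$ satisfies $\theta\circ\psi_s=\theta+s$. Therefore the flow is a free and proper action of $\R$. Then $\tM$ is a smooth principal $\R$-bundle over a connected manifold $M$, and any such bundle is trivial. We may thus assume that $\tM=\R\times M$ and $K=\partial_t$.

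By \eqref{chron}, $\delta(x,y)=d((0,x),(0,y))$ is finite. If $\delta(x,y)+\delta(y,x)=0$, the triangle inequality gives $\delta(x,z)=\delta(x,y)+\delta(y,z)$ for all $z$. Then $(0,x)$ and $(\delta(x,y),y)$ have the same future, so $x=y$. Moreover $\Omega_x\neq\emptyset$ for all $x$, by $(b)$. Lemmas~\ref{strict} and~\ref{Phi} now provide $f\in C^\infty(M)$ such that $df$ takes values in $\Omega$. The diffeomorphism $(t,x)\mapsto(t+f(x),x)$ preserves $\partial_t$ and pulls $L$ back to a Lagrangian \eqref{BP} whose last term is $P_{df}$, the square of a Finsler metric. Lemma~\ref{poly} completes the proof.
\end{proof}

By Remark~\ref{linearcase}, for a Lorentzian metric $(a)$ and $(b)$ are automatic, and Theorem~\ref{global} reduces to the splitting criterion of \cite[Th.~1.2]{JS08} for Killing fields.

\section{The splitting cone and the optical metrics}
We now compare $\E$ with the light cones. Let $L$ be a stationary splitting \eqref{split}, considered on the whole tangent bundle. Dividing by $\Lambda$ affects none of the properties discussed below, so we take $\Lambda=1$. Then
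\[
L=(F_+-\tau)(F_-+\tau),\qquad F_\pm=G\pm B>0,\qquad G=\sqrt{B^2+F^2},
\]
where $F_\pm$ are the optical metrics of \cite[\S5]{CS18} (the function $F_-$ need not be convex). The future causal cone is $\{\tau\geq F_+(v)\}$. We have three open subsets of $T^*M$ with convex fibers,
\[
\Omega\ \subset\ \Sigma:=\{\xi:-F_-<\xi<F_+\}\ \subset\ \Sigma^+:=\{\xi:\xi<F_+\}.
\]
Here $\xi\in\Sigma$ means that the hyperplane $\tau=\xi(v)$ is \emph{spacelike}, i.e.\ $L>0$ on it, and $\xi\in\Sigma^+$ means that $dt-\xi$ is positive on the non-zero future causal vectors.

\begin{dfn}
We say that $L$ is \emph{spatially isotropic} at $x\in M$ if there are a Euclidean norm $|\cdot|$ and a linear form $\beta$ on $T_xM$, and $b\in[0,1)$, such that
\begin{equation}\label{iso}
L(\tau,v)=|v|^2-\big(\tau-\beta(v)-b|v|\big)^2 .
\end{equation}
\end{dfn}

The Lagrangian \eqref{iso} is quadratic exactly when $b=0$.

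\begin{prop}\label{pointwise}
Let $n\geq2$ and $x\in M$.
\begin{enumerate}
\item If $L$ is spatially isotropic at $x$, then $\Omega_x=\Sigma_x$.
\item If $\Omega_x=\Sigma_x$, and either $n\geq3$ or $B$ is linear on $T_xM$, then $L$ is spatially isotropic at $x$.
\item $\Omega_x=\Sigma^+_x$ if and only if $L$ is quadratic at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $V=T_xM$ and omit $x$.

(1) Let $\zeta=\xi-\beta$ and $r=|\zeta|$. Then $\xi\in\Sigma$ if and only if $r+b<1$. For $|v|=1$, $u\in V$ and $s=\langle u,v\rangle$,
\[
\tfrac12(\partial^2P_\xi)_v(u,u)=|u|^2-(\zeta(u)-bs)^2+b(\zeta(v)-b)(|u|^2-s^2).
\]
By the Cauchy--Schwarz inequality, $(\zeta(u)-bs)^2\leq(r+b)(r|u|^2+bs^2)$. Also, $\zeta(v)-b\geq-(r+b)$. So the right-hand side is at least $(1-(r+b)^2)|u|^2$, and $\Sigma\subset\Omega$.

(2) By assumption, $P_\xi=(F_+-\xi)(F_-+\xi)$ is convex and non-negative for all $\xi\in\overline\Sigma$. Its zero set is therefore a convex cone. It is the union of the origin and of the sets
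\[
X_\pm(\xi)=\{v\neq0:\ \pm\xi(v)=F_\pm(v)\},
\]
which are disjoint and closed in $V\setminus\{0\}$. We distinguish two cases.

\emph{Case I: both sets are non-empty for some $\xi\in\overline\Sigma$.} A segment joining a point of $X_+(\xi)$ to a point of $X_-(\xi)$ must pass through the origin. Hence $X_\pm(\xi)=\pm\R_{>0}\,e$ for some vector $e$. A convex function which is constant on a line is invariant under the translations along that line, so $P_\xi(v+se)=P_\xi(v)$. In particular $P_\xi$ is $C^2$ near the origin, hence quadratic.

Let $\eta\in V^*$ satisfy $\eta(e)<0$. By compactness of the unit sphere, $\xi+\varepsilon\eta\in\Sigma$ for small $\varepsilon>0$, so
\[
P_{\xi+\varepsilon\eta}=P_\xi+2\varepsilon\,\eta\,(B-\xi)-\varepsilon^2\eta^2
\]
is convex. Differentiate twice in the direction $e$, divide by $2\varepsilon$ and let $\varepsilon\to0$. For $v\neq0$ we get
\[
\eta(v)\,(\partial^2B)_v(e,e)+2\eta(e)\big((\partial B)_v(e)-\xi(e)\big)\geq0 .
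\]
By continuity this holds also when $\eta(e)=0$. If $v\notin\R e$, we can choose $\eta(e)=0$ and $\eta(v)=\pm1$, so $(\partial^2B)_v(e,e)=0$. Thus $s\mapsto B(v+se)$ is affine, and its slope is $B(e)$ by homogeneity. By continuity, $B(v)=B(v+e)-B(e)$ for all $v$. So $B$ is $C^1$ near the origin, hence linear. Then $F^2=P_\xi-2B\xi+\xi^2$ is quadratic, and \eqref{iso} holds with $b=0$.

\emph{Case II: for each $\xi\in\partial\Sigma$ exactly one of the two sets is non-empty.} The two alternatives define complementary closed subsets of $\partial\Sigma$, which is connected because $n\geq2$. So the same alternative holds everywhere. After possibly changing the signs of $\tau$, $B$ and $\xi$, we may suppose that $X_-(\xi)$ is always empty; the sign of $\partial^2B$ will not be used until the end of this case. Put $N=F_+$. The connected set $\{\xi<N\}$ contains $\Sigma$ and no point of $\partial\Sigma$, so it equals $\Sigma$. Consider
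\[
\Gamma=\{v\neq0:\ (\partial N)_v\leq N\text{ on }V,\ \operatorname{rank}(\partial^2N)_v=n-1\}.
\]
At a point of $\Gamma$ the form $\partial^2N$ is positive semi-definite, because $v$ minimizes $N-(\partial N)_v$.

The set $\Gamma$ is non-empty. Indeed, let $v$ be a point where $N/|\cdot|$ attains its minimum $c$, for some Euclidean norm. Then $(\partial N)_v=c\,(\partial|\cdot|)_v\leq N$ and $(\partial^2N)_v\geq c\,(\partial^2|\cdot|)_v$.

It is also open. Let $v\in\Gamma$, $\xi=(\partial N)_v\in\partial\Sigma$ and $\varphi=N-\xi\geq0$. Near $v$, the function $\varphi$ vanishes only on the ray of $v$, by the rank condition. Its zero set is that of $P_\xi$, so it is convex, and it does not contain $-v$. Hence it is exactly that ray. Let $W$ be an open convex conic neighborhood of $v$ on which $\partial^2N$ is positive semi-definite of rank $n-1$. For $v'$ close to $v$, the inequality $(\partial N)_{v'}\leq N$ holds on $W$ by convexity. It holds outside $W$ because there $\varphi$ is bounded below by a positive multiple of $|\cdot|$. So $v'\in\Gamma$.

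Next we derive a differential equation on $\Gamma$. With $v$ and $\xi$ as above, $P_\xi$ and $\partial P_\xi$ vanish at $v$. For $u\in V$, as $s\to+\infty$,
\[
P_\xi(u+sv)=s^2P_\xi(v+u/s)=\tfrac12(\partial^2P_\xi)_v(u,u)+\tfrac1{6s}(\partial^3P_\xi)_v(u,u,u)+o(1/s).
\]
A convex function of $s$ with a finite limit at $+\infty$ is nowhere smaller than this limit. So $(\partial^3P_\xi)_v(u,u,u)\geq0$ for all $u$, which forces $(\partial^3P_\xi)_v=0$. Now $P_\xi=2G\varphi-\varphi^2$, and $\varphi$ and $\partial\varphi$ vanish at $v$. Denoting by subscripts the derivatives in linear coordinates, we obtain
\begin{equation}\label{pick}
G\,N_{ijk}+G_iN_{jk}+G_jN_{ik}+G_kN_{ij}=0\qquad\text{on }\Gamma .
\end{equation}

Let $v(s)$, $s\in[0,1]$, be a $C^1$ path in $V\setminus\{0\}$ with $v(s)\in\Gamma$ for $s<1$. By \eqref{pick}, the matrix $H(s)=(N_{ij}(v(s)))$ solves $\dot H=-A^TH-HA$, where
\[
A^k_j=G^{-1}\big(\dot v^kG_j+\tfrac12G_l\dot v^l\,\delta^k_j\big)
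\]
is continuous on $[0,1]$. Hence $H=R^TH(0)R$, where $R$ is the invertible solution of $\dot R=-RA$, $R(0)=\mathrm{id}$. Thus $H(1)$ has rank $n-1$. The other condition defining $\Gamma$ is closed, so $v(1)\in\Gamma$. As $\Gamma$ is open and non-empty, we conclude that $\Gamma=V\setminus\{0\}$.

We claim that $\partial^2G=\mu\,\partial^2N$ for a constant $\mu$. If $B$ is linear this is clear, with $\mu=1$. If $n\geq3$ we argue as in the Maschke--Pick--Berwald theorem on hypersurfaces with vanishing cubic form (see \cite{NS}). By \eqref{pick}, $N$ is $C^4$. Differentiating \eqref{pick} with respect to $v^l$ and antisymmetrizing in $k,l$, we get
\[
G_{il}N_{jk}+G_{jl}N_{ik}=G_{ik}N_{jl}+G_{jk}N_{il}.
\]
At a given $v$ both Hessians annihilate $v$. On a complement of $v$ choose a basis which is orthonormal for $(\partial^2N)_v$ and diagonalizes $(\partial^2G)_v$. Taking $l=i\neq j=k$ gives $G_{ii}=G_{jj}$. So $\partial^2G=\mu\,\partial^2N$ for a $C^1$ function $\mu$. The symmetry of third derivatives gives $\mu_kN_{ij}=\mu_iN_{kj}$. As $\partial^2N$ has rank at least $2$, $\mu$ is constant, as claimed.

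Thus $G-\mu N$ is linear, and $\mu\neq0$ because $G>0$. The derivative $(G^2)_{ijk}$ equals $2\mu$ times the left-hand side of \eqref{pick}, so it vanishes. Hence $G$ is a Euclidean norm, and $B=N-G$ has the form $bG+\beta$ with $\beta$ linear. This form is preserved when we undo the change of signs. Finally, $\partial^2B\geq0$ gives $b\geq0$, and $|B|<G$ gives $b<1$. Since $L=G^2-(\tau-B)^2$, this is \eqref{iso}.

(3) If $L$ is quadratic, then $F_-(v)=F_+(-v)$, so $\Sigma^+=\Sigma=\Omega$ by (1). Conversely, let $\Omega=\Sigma^+$, so that both sets equal $\Sigma$. For $\tau=F_+(v)>0$ the form $h_{\tau,v}$ in \eqref{hess} is positive definite, and it equals $\partial G\otimes\partial G+G\,\partial^2F_+$. So $(\partial^2F_+)_v$ is positive definite on $\ker(\partial G)_v$, which is a complement of $v$. Hence $F_+$ is convex, and it is the support function of $\Sigma^+$. From $\Sigma^+=\Sigma$ we then get $F_+(-v)\leq F_-(v)$. Adding the same inequality for $-v$ gives $B(v)+B(-v)\leq0$. Being convex and positively homogeneous, $B$ is linear. By (2), $L$ has the form \eqref{iso}, necessarily with $b=0$.
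\end{proof}

\begin{rmk}\label{dimtwo}
Statement (2) is false for $n=2$ and non-linear $B$. In polar coordinates $(\rho,\vartheta)$ on $\R^2$ put
\[
N=\rho\,\nu(\vartheta),\qquad G=\rho\,\big(k/(\nu+\nu'')\big)^{1/3},\qquad L=G^2-(\tau-G+N)^2,
\]
where $\nu$ is $C^\infty$-close to a constant $k\in(0,1)$. For $\nu\equiv k$ this is \eqref{iso} with $b=1-k$ and $\beta=0$. So, for $\nu$ close to $k$, $L$ is a stationary splitting with $F_-=N$, and $\partial\Sigma$ consists of the covectors $\xi=-(\partial N)_{v_0}$, $|v_0|=1$. Since $G^3(v)(\partial^2N)_v(u,u)=k\det(v,u)^2$ has zero derivative in the direction $u$, equation \eqref{pick} holds, and so $(\partial^3P_\xi)_{v_0}=0$.

Write $P_\xi=\rho^2p(\phi)$, where $\phi$ is the angle measured from $v_0$. Then $p>0$ except at $\phi=0$, where $p=a\phi^2+O(\phi^4)$. Therefore the determinant $\Delta=p^2+\frac12pp''-\frac14(p')^2$ of $\frac12\partial^2P_\xi$ is $O(\phi^4)$. By Taylor's formula, $\Delta/(1-\cos\phi)^2$ is continuous in $(\nu,v_0,\phi)$. For $\nu\equiv k$ it equals $k^2(1-k)\big(3-k(1-\cos\phi)\big)>0$. Hence, for all $\nu$ close to $k$, $P_\xi$ is convex for every $\xi\in\partial\Sigma$, and $\Omega=\Sigma$. This family is infinite dimensional, while \eqref{iso} depends on finitely many parameters.
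\end{rmk}

Proposition~\ref{pointwise} has a global counterpart. For a smooth one-form $\omega$ on $M$, consider on $\R\times M$ the Lagrangian
\[
L^\omega(\tau,v)=L(\tau+\omega(v),v).
\]
At each point it is equivalent to $L$ by a linear map fixing $\partial_t$. So, by Theorem~\ref{local}, it is locally a stationary splitting, and its Killing field $\partial_t$ is complete. The slices $t=\mathrm{const}$ are spacelike for $L^\omega$ if and only if $\omega$ takes values in $\Sigma$. The function $t$ is \emph{temporal}, i.e.\ $dt$ is positive on the non-zero future causal vectors of $L^\omega$, if and only if $\omega$ takes values in $\Sigma^+$.

\begin{thm}\label{rigid}
Let $(\R\times M,L)$ be a stationary splitting with $n\geq2$.
\begin{enumerate}
\item $L$ is Lorentzian if and only if every $L^\omega$ for which $t$ is temporal is isometric to a stationary splitting.
\item Assume that $n\geq3$ or that $B$ is a one-form. Then $L$ is spatially isotropic at every point if and only if every $L^\omega$ with spacelike slices is isometric to a stationary splitting.
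\end{enumerate}
In both cases, if the condition on $L$ fails at $x_0$, a form $\omega$ giving a counterexample can be chosen with compact support in any neighborhood of $x_0$.
\end{thm}

\begin{proof}
Let $\Theta=\Sigma^+$ in case (1) and $\Theta=\Sigma$ in case (2). By Proposition~\ref{pointwise}, the condition on $L$ holds at $x$ if and only if $\Theta_x=\Omega_x$.

($\Rightarrow$) If $\omega$ takes values in $\Theta=\Omega$, then $L^\omega(0,\cdot)=P_\omega$ is the square of a Finsler metric, and $L^\omega$ is already of the form \eqref{split}.

($\Leftarrow$) Suppose that $\Theta_{x_0}\neq\Omega_{x_0}$. Both sets are open and convex, so there are $\xi_0\in\Theta_{x_0}$ and $v_0\in T_{x_0}M$ with $\xi_0(v_0)>\Phi(v_0)$. Moreover $L$ is not quadratic at $x_0$, hence at no point of a small connected open neighborhood $U$ of $x_0$. Since $n\geq2$, there is a smooth embedded loop $\gamma\colon\R/\mathbb Z\to U$ with $\dot\gamma(0)=v_0$.

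As $\Theta$ is open and contains $\Omega$, and $\Phi$ is continuous, there is a continuous function $\lambda\geq0$, supported near $s=0$ and with $m:=\int_0^1\lambda>0$, such that
\[
\sup\{\xi(\dot\gamma(s)):\xi\in\Theta_{\gamma(s)}\}\geq\Phi(\dot\gamma(s))+\lambda(s)\qquad\text{for all }s.
\]
Consider the following conditions on a one-form $\omega$: it takes values in $\Theta$, and $\omega(\dot\gamma)>\Phi(\dot\gamma)+\lambda-m$ along $\gamma$. They are pointwise convex. They can be met in a neighborhood of each point of $\gamma$, and the zero form meets them away from $\gamma$. A partition of unity gives a smooth form $\omega$ satisfying them, with compact support in $U$. In particular,
\begin{equation}\label{period}
\int_\gamma\omega>\int_0^1\Phi(\dot\gamma)\,ds .
\end{equation}

Assume that $L^\omega$ is isometric to a stationary splitting, with time coordinate $t'$ and Killing field $K'$. By Remark~\ref{unique}, $K'=c\,\partial_t$ on $\R\times U$ for a constant $c\neq0$. Hence $ct'=t-f(x)$ there, for a smooth function $f$ on $U$. The restriction of $L^\omega$ to $\ker dt'$ is $P_{df+\omega}$. So $df+\omega$ takes values in $\Omega$, and $df+\omega<\Phi$ on $U$. Integrating along $\gamma$ contradicts \eqref{period}.
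\end{proof}

\begin{rmk}
Global hyperbolicity does not help. For the form $\omega$ just constructed we have $F_+-\omega\geq cF_+$ with a constant $c>0$. So $(t,x)\mapsto(t/c,x)$ sends the future causal curves of $L^\omega$ to future causal curves of $L$. If the slices are Cauchy hypersurfaces for $L$, they are therefore Cauchy hypersurfaces for $L^\omega$. For instance, let $L=-\tau^2+F^2$ with $F$ any non-Euclidean Minkowski norm on $\R^n$, $n\geq2$. We obtain a spacetime which satisfies the conditions of \cite[Th.~4.8]{CS18}, has a complete timelike Killing field and is foliated by spacelike Cauchy hypersurfaces, but is not isometric to any stationary splitting.
\end{rmk}

\section{Conclusions}
Theorems~\ref{local} and~\ref{global} identify the stationary splittings among all stationary Finsler spacetimes, in every dimension and without assuming that the Noether charge is linear. The equation $C(K,K,K)=0$ accounts for the dependence of $L$ on $\tau$, and the convexity of $B$ then follows from the signature near $K$. The existence of a hypersurface carrying a Finsler metric is a separate issue, governed both locally and globally by the splitting cone.

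This cone cannot in general be replaced by the light cones. For $n\geq2$ it equals the future cone only for Lorentzian metrics. For $n\geq3$ its admissible hyperplanes are all the spacelike ones only for the models \eqref{iso}. In that case $\Phi(v)=F_-(-v)$, so $\E$ is the opposite of the past cone and condition $(c)$ becomes an ordinary causality condition. For $n=2$ further models have the same property (Remark~\ref{dimtwo}), and we have not classified them.

\end{document}
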